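\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\comp}{comp}

\title[Summands of 0-Hecke modules]{Indecomposable summands of 0-Hecke modules for separable intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Niese, Sundaram, van Willigenburg, Vega and Wang proved that the 0-Hecke module of a row-strict dual immaculate function is indecomposable. This is the module of a separable interval in the weak order. We determine the indecomposable summands, over any field, for every separable interval and for a larger class of intervals. Such a module splits exactly when a suitably labelled autonomous subposet has a whole descent class as a proper subset of its linear extensions. In particular we decide indecomposability for every labelling that makes the standard immaculate tableaux an interval. We also show that the criterion fails for arbitrary intervals, by constructing further splittings from a limit of Yang--Baxter bases.
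\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many bases of the quasisymmetric functions are characteristics of 0-Hecke modules spanned by tableaux, and in each case one asks how the modules decompose. Berg, Bergeron, Saliola, Serrano and Zabrocki \cite{BBSSZ} showed that the dual immaculate modules $\mathcal W_\alpha$ are indecomposable. Niese, Sundaram, van Willigenburg, Vega and Wang \cite{NSVVW} proved the same for their row-strict modules $\mathcal V_\alpha$. They left the question open for two more actions on the same tableaux, $\mathcal A_\alpha$ and $\bar{\mathcal A}_\alpha$; see also \cite{LOP}.

All four are weak Bruhat interval modules in the sense of Jung, Kim, Lee and Oh \cite{JKLO}. For this larger family the literature gives partial criteria. Bardwell and Searles \cite{BS} recover the two theorems above from the fact that submodules and quotients of an indecomposable projective module are indecomposable. K\"onig \cite{Ko} treats the intervals attached to quasisymmetric Schur functions. Kim, Lee and Oh \cite[Proposition 7.3]{KLO} show that the module of a skew shape splits when two consecutive components are ribbons.

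The immaculate intervals are \emph{separable}: they are the sets of linear extensions of series-parallel posets. Our main result, Theorem~\ref{thm:main}, decomposes the module of every separable interval into indecomposables. It makes no assumption on the top or the socle, and the labels of successive layers of the poset may interleave. It holds more generally for all intervals without what we call an exceptional edge. The splittings come from certain autonomous subposets, the blocks, and most of the work goes into proving that there are no others. Theorem~\ref{thm:imm} then extends the indecomposability theorem of \cite{NSVVW} to a necessary and sufficient condition, valid for every regular labelling of the cells of $\alpha$.

It is natural to expect the same rule for all intervals. We disprove this in Theorem~\ref{thm:split} and Example~\ref{ex:counter}, which give splittings of a different kind. We do not obtain a criterion covering all exceptional edges.

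Section~\ref{sec:back} fixes notation. Section~\ref{sec:blocks} states the main theorem and constructs the splittings. Sections~\ref{sec:maps} and~\ref{sec:structure} complete its proof. Section~\ref{sec:imm} returns to immaculate tableaux, and Section~\ref{sec:new} contains the new splitting.

\section{Background}\label{sec:back}

Let $\mathbf K$ be a field. Let $H=H_n(0)$ be the 0-Hecke algebra, with idempotent generators $\pi_i$, and put $\bar\pi_i=\pi_i-1$. It is a Frobenius algebra \cite{Fa}. We use right modules; the anti-automorphism fixing each $\pi_i$ turns them into the left modules of \cite{NSVVW}.

Identify $\pi_w$ with the word $w=w_1\cdots w_n$. Right multiplication by $\pi_i$ puts the letters in positions $i,i+1$ in decreasing order. The \emph{recoil set} $\Rec(w)$ consists of the $c$ such that $c+1$ precedes $c$. Left multiplication by $\pi_c$ fixes $w$ if $c\in\Rec(w)$, and otherwise exchanges $c$ and $c+1$. We write $w|_Q$ for the subword on a set $Q$ of letters, and renumber $Q$ increasingly when necessary.

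Let $P$ be a poset on $[n]$, with order $\prec$ and set of linear extensions $\Sigma(P)$. The terms \emph{smaller}, \emph{larger}, \emph{between} and \emph{consecutive} refer to the numerical order. The terms \emph{below}, \emph{above}, \emph{minimal} and \emph{maximal} refer to $\prec$. Write $x\parallel y$ if $x$ and $y$ are incomparable. A relation $x\prec y$ is \emph{rising} if $x<y$, and \emph{falling} otherwise. The module $M_P$ of \cite{DHT} has basis $\Sigma(P)$ and action
\[
w\pi_i=\begin{cases} w,& w_i>w_{i+1},\\ ws_i,& w_i<w_{i+1}\text{ and } w_i\parallel w_{i+1},\\ 0,&\text{otherwise.}\end{cases}
\]
Thus $M_P=E/(E\cap N)$, where $E\subseteq H$ is spanned by the words respecting all falling covers, and $N$ by the words violating some rising cover.

The poset is \emph{regular} if no letter lying between two comparable letters is incomparable with both. Subposets of a regular poset are regular, and the following hold.
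\begin{enumerate}
\item[(R1)] If $x<y<z$, $x\parallel y$ and $y\parallel z$, then $x\parallel z$.
\item[(R2)] A letter incomparable with all letters of a connected subposet is smaller than all of them or larger than all of them.
\end{enumerate}
The sets $\Sigma(P)$ with $P$ regular are exactly the intervals $[\sigma,\rho]$ of the right weak order \cite[Theorem 6.8]{BW}. In that case $\sigma$ generates $M_P$, and
\begin{equation}\label{eq:embed}
w\longmapsto \bar\pi_{w_0\rho^{-1}}\,\pi_w
\end{equation}
embeds $M_P$ in $H$ \cite{JKLO}. Until Section~\ref{sec:new} all posets are regular.

For $f\in\End(M_P)$ write $f(x)=\sum_y f_{x,y}\,y$, with $f_{x,y}=0$ for $y\notin\Sigma(P)$. Declare $w\sim w'$ if $f_{w,w}=f_{w',w'}$ for every $f$.

\begin{lemma}\label{lem:classes}
The indecomposable summands of $M_P$ correspond bijectively to the classes of $\sim$. The summand of a class $\mathcal C$ has quasisymmetric characteristic $\sum_{w\in\mathcal C}F_{\comp\{i\,:\,w_i<w_{i+1}\}}$.
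\end{lemma}

\begin{proof}
The least word $\sigma$ generates $M_P$, and each $\pi_i$ preserves the Bruhat order on words, by the lifting property. Hence $f_{x,y}\ne0$ implies $x\le y$ in Bruhat order. Listing $\Sigma(P)$ by length therefore gives a composition series stable under all endomorphisms, and each map $f\mapsto f_{w,w}$ is an algebra homomorphism.

Write $1=\sum e_j$ with primitive orthogonal idempotents. For each $w$ exactly one $j$ has $(e_j)_{w,w}=1$, and the composition factor at $w$ belongs to $e_jM_P$. Moreover $f_{w,w}=(e_jfe_j)_{w,w}$. This depends only on $f$ and $j$, because the local algebra $e_j\End(M_P)e_j$ has at most one homomorphism to $\mathbf K$.
\end{proof}

The coefficient of $y$ in $f(x\pi_i)=f(x)\pi_i$ is
\begin{equation}\label{eq:coef}
f_{x,y}+f_{x,ys_i}\ \text{ if } y_i>y_{i+1},\qquad 0\ \text{ if } y_i<y_{i+1}.
\end{equation}
So if $f_{x,y}\neq0$, every descent of $x$ is a descent of $y$. Also, if $w\pi_i=ws_i$, then $w\sim ws_i$ exactly when $f_{w,ws_i}=0$ for all $f$. We use three further tools.

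\emph{Restriction.} Fix prefixes $u,u'$ of equal length and suffixes $v,v'$ of equal length. The coefficients $f_{uxv,\,u'x'v'}$ define a homomorphism between the modules of the two subposets formed by the remaining letters. In particular $x\sim x'$ implies $uxv\sim ux'v$.

\emph{Symmetry} (see \cite{Fa,JKLO}). Replace each letter $c$ by $n+1-c$, and multiply each word by its sign. Then $\pi_i$ becomes the transpose of $1-\pi_i$. Complementing the letters and also reversing the words exchanges $\pi_i$ with $\pi_{n-i}$. So complementation and reversal each transpose the endomorphisms, up to signs, and preserve $\sim$.

\emph{Relabelling} (compare \cite{KLO}). Two letters are \emph{neighbours} if they are incomparable or one covers the other. Only neighbours can be adjacent in a linear extension. So exchanging the names of two consecutive letters that are not neighbours leaves the action unchanged. It also preserves regularity. A \emph{relabelling} is a sequence of such exchanges.

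\begin{definition}
The poset $P$ is \emph{tight} if, whenever $p\parallel r$ and $p+1<r$, some letter between $p$ and $r$ is a neighbour of $p$ or of $r$.
\end{definition}

\begin{lemma}\label{lem:tight}
Every regular poset has a tight relabelling.
\end{lemma}

\begin{proof}
Put $\kappa(x)=\#\{y<x:y\parallel x\}-\#\{y>x:y\parallel x\}$. Each element keeps its value of $\kappa$ under relabelling. Choose a relabelling that minimises $\sum_x x\,\kappa(x)$. Suppose that $p<r$ violate tightness, and let $C$ be the set of letters between them. We may move $p$ up past $C$, or move $r$ down past $C$. The two resulting changes in the sum add up to $|C|(\kappa(p)-\kappa(r))$. This is negative by (R1), contradicting minimality.
\end{proof}

\section{Blocks and tame words}\label{sec:blocks}

A set $Q\subseteq P$ is \emph{autonomous} if each other letter is below all of $Q$, above all of $Q$, or incomparable with all of $Q$. A \emph{free edge} is a letter $a$ with $a\parallel a+1$. Let $A(a)$ be the smallest autonomous set containing $a$ and $a+1$. By minimality, either $A(a)$ is connected, or it has two components, one containing $a$ and the other $a+1$.

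\begin{definition}
An autonomous set $Q$ is a \emph{block} if
\begin{enumerate}
\item[(B1)] no letter incomparable with $Q$ lies between two letters of $Q$;
\item[(B2)] no letter outside $Q$ that is covered by a letter of $Q$ lies between two minimal letters of $Q$;
\item[(B3)] no letter outside $Q$ that covers a letter of $Q$ lies between two maximal letters of $Q$.
\end{enumerate}
A word $w$ is \emph{tame on} a subposet $Q$ if every word on $Q$ with the recoil set of $w|_Q$ belongs to $\Sigma(Q)$.
\end{definition}

The words with a given recoil set are the linear extensions of a zigzag poset. So $w$ is tame on $Q$ exactly when, for each relation $x\prec y$ of $Q$, the letters of $Q$ from $x$ to $y$ occur in $w$ in monotone order, starting with $x$. This has the following consequences.
\begin{enumerate}
\item[(T1)] A word is tame on $Q$ if and only if it is tame on each component. If $Q$ is connected, all tame words on $Q$ have the same recoil set.
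\item[(T2)] If $Q$ has a tame word, the letters are monotone along every chain of $Q$. Hence consecutive letters of $Q$ are neighbours in $Q$, and tameness on a convex subposet is unaffected by relabelling.
\end{enumerate}

\begin{definition}
A free edge $a$ is \emph{exceptional} if $A(a)$ has both rising and falling relations, and also contains a letter comparable with both $a$ and $a+1$.
\end{definition}

The interval $[\sigma,\rho]$ is \emph{separable} if $\sigma^{-1}\rho$ avoids $2413$ and $3142$. Equivalently, $P$ is series-parallel: every subposet with at least two letters is disconnected or an ordinal sum. By minimality $A(a)$ is never an ordinal sum. In the separable case it is therefore disconnected, and no free edge is exceptional. By Lemma~\ref{lem:tight}, the next theorem applies to every separable interval.

\begin{theorem}\label{thm:main}
Let $P$ be a tight regular poset with no exceptional edge. Two words of $\Sigma(P)$ belong to the same indecomposable summand of $M_P$, in the sense of Lemma~\ref{lem:classes}, if and only if on each block of the form $A(a)$ either neither is tame, or both are tame with the same recoil set.

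In particular, $M_P$ is indecomposable if and only if no block of the form $A(a)$ has a tame word.
\end{theorem}

\begin{example}
Let $P$ have covers $3\prec1$, $3\prec2\prec5$ and $3\prec4\prec5$. Its only free edge is $1$, and $A=A(1)=\{1,2,4,5\}$ has the tame word $1245$. So $M_A$ is decomposable. However $3$ lies between the minimal letters $2$ and $4$ of $A$. Thus $A$ is not a block, and $M_P$ is indecomposable.
\end{example}

One direction of the theorem holds for all blocks.

\begin{proposition}\label{prop:op}
Let $Q$ be a block, and let $D$ be the recoil set of a tame word on $Q$. There is an $f\in\End(M_P)$ with $f_{w,w}=1$ if $\Rec(w|_Q)=D$, and $f_{w,w}=0$ otherwise.
\end{proposition}

\begin{proof}
Write $M_Q=E/(E\cap N)$ and multiply on the left by Norton's element $\pi_{w_0(D)}\bar\pi_{w_0(D^c)}$ \cite{No}. Every word in the image has recoil set containing $D$, so lies in $E$ by tameness. Every word of $N$ has a recoil outside $D$, so is killed. After adjusting the sign we obtain $g\in\End(M_Q)$ whose diagonal is the indicator of $\Rec=D$.

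Let $f$ apply $g$ to the subword $w|_Q$, leaving the other letters in place. This is defined on $M_P$ because $Q$ is autonomous. It commutes with $\pi_i$ when both or neither of $w_i,w_{i+1}$ lie in $Q$. Suppose that exactly one does, and call the other $z$. If $z$ is incomparable with $Q$, then by (B1) the effect of $\pi_i$ does not depend on the adjacent letter of $Q$. If $z$ is below $Q$, that letter is minimal in $Q$ and covers $z$, and (B2) gives the same conclusion. If $z$ is above $Q$, use (B3).
\end{proof}

The summands in Theorem~\ref{thm:main} are thus explicit. Each is the image of a high power of a product of operators $f$ and $1-f$.

\section{Word maps}\label{sec:maps}

Let $\Sigma(P)=[\sigma,\rho]$. A \emph{word map} is a homomorphism $\phi:\pi_\sigma H\to M_P$ sending $\sigma$ to a word. It sends every word to a word or to zero.

\begin{lemma}\label{lem:wordmap}
If $f\in\End(M_P)$ and $f_{x,y}\ne0$, then $\phi(x)=y$ for some word map $\phi$.
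\end{lemma}

\begin{proof}
For $h\in H$, the coefficient of $\pi_t$ in $\bar\pi_ih$ is, up to sign, the coefficient in $h$ of the shorter of $\pi_t$ and $\pi_{s_it}$. By iteration, the images under \eqref{eq:embed} of distinct words have disjoint supports in the basis $\{\pi_t\}$.

Write $f(\sigma)=\sum c_\gamma\gamma$. This element is killed by the right annihilator of $\pi_\sigma$. Since $H$ is Frobenius, its image under \eqref{eq:embed} lies in $H\pi_\sigma$. That left ideal is spanned by a subset of $\{\pi_t\}$, so it contains the image of each $\gamma$ with $c_\gamma\neq0$. For these $\gamma$, the rule $\sigma\mapsto\gamma$ therefore defines a word map $\phi_\gamma$, and $f(x)=\sum c_\gamma\phi_\gamma(x)$.
\end{proof}

\begin{lemma}\label{lem:first}
Let $\phi$ be a word map with $\phi(u\,p\,v)=u\,r\,v'$, where both words lie in $\Sigma(P)$ and $p<r$ are letters. Then no letter $c$ of $u$ with $p<c<r$ is a neighbour of $p$.
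\end{lemma}

\begin{proof}
Note that $p\parallel r$. Suppose the claim fails, and for fixed $\phi,p,r,c$ choose a counterexample with $x=upv$ of maximal length. Let $t$ be the factor of $x$ running from $c$ to $p$, and $C$ its set of letters.

The word $t$ has no ascent between incomparable letters. Indeed, applying $\pi_i$ at such an ascent inside $u$ would give a longer counterexample. So would applying it at an ascent $zp$, because then $z\parallel r$ by (R1). Thus $t$ is the top of the interval $\Sigma(C)$.

Since $c$ and $p$ are neighbours, some $t^0\in\Sigma(C)$ has $c$ immediately before $p$. Let $x^0$ be $x$ with $t$ replaced by $t^0$. We pass from $x^0$ to $x$ by applying generators $\pi_i$, each of which swaps an ascent within the factor. No pair is swapped twice, so $c$ moves only to the left and $p$ only to the right.

Apply the same generators to the word $\phi(x^0)$. Call the letter of the image in the position of $c$ the partner of $c$, and likewise for $p$. Each step sorts two letters of the image decreasingly. Hence the partner of $c$ never decreases and the partner of $p$ never increases. At the start the former is larger, because the descent $cp$ of $x^0$ is a descent of $\phi(x^0)$. At the end the partners are $c$ and $r$. So $c>r$, a contradiction.
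\end{proof}

\begin{corollary}\label{cor:rec}
\begin{enumerate}
\item Let $u\,pr\,v$ and $u\,rp\,v$ lie in $\Sigma(P)$. If a neighbour of $p$ or of $r$ lies between $p$ and $r$, these words are equivalent.
\item If $P$ is tight, words of $\Sigma(P)$ with the same recoil set are equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), by symmetry we may assume that $p<r$ and that the letter lies in $u$ and is a neighbour of $p$. Now apply the two lemmas. The words in (2) are the linear extensions of a poset. They are therefore connected by interchanges of adjacent, non-consecutive letters, and (1) applies to each interchange.
\end{proof}

\section{The 0-Hecke module structure of $M_P$}\label{sec:structure}

It remains to decide when interchanging $a$ and $a+1$ changes the class.

\begin{proposition}\label{prop:edge}
Let $P$ be tight, let $a$ be a free edge that is not exceptional, and put $b=a+1$. Suppose that $w=u\,ab\,v$ and $w'=u\,ba\,v$ are inequivalent. Then $A(a)$ is a block, and $w$ or $w'$ is tame on it.
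\end{proposition}

We prepare the proof with two lemmas.

\begin{lemma}\label{lem:sides}
Let $P$ be partitioned into sets $Y\ni a$ and $Z\ni b$. Suppose that each letter of $Y$ is smaller than $b$ and incomparable with it, and that each letter of $Z$ is larger than $a$ and incomparable with it. If $w=u\,ab\,v$ and $w'=u\,ba\,v$ are inequivalent, then $w$ is tame on the component of $a$ in $Y$ and on the component $Z_0$ of $b$ in $Z$.
\end{lemma}

\begin{proof}
We use induction on $n$. By symmetry it is enough to treat $Z_0$. The hypothesis and the conclusion survive relabelling, so assume that $P$ is tight. Then $b=a+1$ by Corollary~\ref{cor:rec}. Hence $Y=[1,a]$, and $Z_0$ is an interval of letters starting at $b$, by (R2).

If a letter of $Y$ is comparable with a letter of $Z$, regularity makes it comparable with $a$, in the same direction. So we may move the letters of $Y$ that precede $a$ to the front of $w$, and those that follow $a$ to the end. We may then move all of $Z\setminus Z_0$ to one side of $\{a\}\cup Z_0$, choosing the side that keeps the recoil set unchanged. Corollary~\ref{cor:rec} and restriction now give:
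\begin{itemize}
\item[$(*)$] if $x\,b\,y\in\Sigma(Z_0)$ has the recoil set of $w|_{Z_0}$, then $x\,ab\,y$ and $x\,ba\,y$ are inequivalent for the poset $\{a\}\cup Z_0$.
\end{itemize}
From now on we work in this poset. The words $xby$ in $(*)$ are the linear extensions of a poset $W$ on $Z_0$, generated by $\prec$ and by the order in $w$ of consecutive letters.

\emph{Case 1: $b$ is maximal or minimal in $W$.} By reversal assume that it is maximal. Choose $xb\in\Sigma(W)$ and $f$ with $f_{xab,\,xba}\ne0$. Put $P'=\{a\}\cup(Z_0\setminus\{b\})$. Restricting $f$ from words ending in $b$ to words ending in $a$ gives a homomorphism $M_{P'}\to M_{Z_0}$. All relations involving $b$ are falling, so renaming $b$ as $a$ makes $M_{Z_0}$ a submodule of $M_{P'}$. We obtain an endomorphism of $M_{P'}$ whose diagonal is nonzero at $xa$ and zero outside $\Sigma(Z_0)$. Hence the class of $xa$ lies in $\Sigma(Z_0)$.

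Suppose that $xa$ is not tame on some component $C$ of $Z_0\setminus\{b\}$. Let $Y'$ consist of the letters of $P'$ smaller than those of $C$, and put $Z'=P'\setminus Y'$. There are no relations between $Y'$ and $Z'$. Starting from $xa$, we may repeatedly interchange adjacent letters $p\in Y'$ and $r\in Z'$ without changing the class. This follows by induction if $r\in C$, and from Corollary~\ref{cor:rec}(1) otherwise. So the class contains a word in which $a$ precedes all of $C$. That word is not in $\Sigma(Z_0)$, since some letter of $C$ is below $b$. This is a contradiction.

Thus $xa$ is tame on $P'$, and $P'$ is tight by (T2). Every word with the recoil set of $xa$ therefore lies in the class of $xa$, and so in $\Sigma(Z_0)$. This says that $w$ is tame on $Z_0$.

\emph{Case 2: $b$ has both an upper and a lower cover in $W$.} We derive a contradiction. At most one of the two covers is the letter $b+1$. After a reversal, then, some letter is above $b$ in $P$, and $b$ covers in $W$ a letter $s$ with $s\prec b$ or $s=b+1$. Choose $x\,sb\,y\in\Sigma(W)$ and $f$ with $f_{xsaby,\,xsbay}\neq0$. Let $g$ be the restriction of $f$ from the prefix $xsa$ to the prefix $xsb$.

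Put $x^0=x\,asb\,y$. By \eqref{eq:coef}, the coefficient of a word $t$ in $g(by)$ is
\[
f_{x^0,\,xsbt}+f_{x^0,\,xbst}.
\]
The second term can occur only if $s\parallel b$, and then $s=b+1$. As $x^0$ has the descent $sb$, a nonzero term requires $t_1<b+1$, that is, $t_1=a$. So $g(by)$ is a nonzero combination of words beginning with $a$.

Now apply $\pi_1\pi_2\cdots\pi_k$, where $y$ has $k$ letters. In $g(by)$ this just moves $a$ to the end, and the result is nonzero. But it kills $by$, because $b$ moves to the right until it meets a letter above it.
\end{proof}

The second lemma says that an endomorphism separating $w$ from $w'$ must move the first letter across every threshold. Otherwise it would extend to a larger poset and contradict the first lemma.

\begin{lemma}\label{lem:threshold}
In Lemma~\ref{lem:sides}, assume that $Y$ and $Z$ are connected and that $b=a+1$. Let $f_{w,w'}\ne0$, and let $\theta\notin\mathbb Z$ lie between two minimal letters of $P$. Then $f_{x,y}\ne0$ for some $x,y$ with $x_1<\theta<y_1$.
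\end{lemma}

\begin{proof}
Suppose not. By complementation we may assume $\theta<b$. Let $U$ be the upper set generated by the minimal letters smaller than $\theta$. These letters lie in $Y$, so $b\notin U$.

Let $m<\theta$ be minimal and let $z\notin U$. Then $z\succeq m'$ for a minimal letter $m'>\theta$, and $m$ is incomparable with both $m'$ and $z$. By (R2),
\begin{equation}\label{eq:mz}
m\parallel z\quad\text{and}\quad m<z.
\end{equation}

In any $x\in\Sigma(P)$ the first letter belonging to $U$ is such an $m$. Write $x=t\,m\,t'$, where $t$ has $k$ letters. By \eqref{eq:mz}, $x=(m\,t\,t')\pi_1\cdots\pi_k$. By assumption every word of $f(m\,t\,t')$ begins with a letter of $U$. So every word of $f(x)$ has a letter of $U$ among its first $k+1$ letters. In other words, $f$ never delays the first letter of $U$.

Form $P^+$ by adjoining a chain $-2\prec0\prec-1$ of new letters, lying below $U$ and incomparable with $P\setminus U$. This poset is regular. Indeed, suppose that $z\notin U$ is incomparable with $r\in U$, and choose a minimal $m\preceq r$ with $m<\theta$. Then $z>r$ by \eqref{eq:mz} and (R2), so $z$ does not lie between a new letter and $r$.

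Applying $f$ to the subword of old letters gives an endomorphism of the module of the disjoint union of the chain and $P$. It preserves the span of the words in which a letter of $U$ precedes a new letter. It therefore descends to the quotient $M_{P^+}$. There it separates the words obtained by prefixing the chain to $w$ and to $w'$. Now Lemma~\ref{lem:sides} gives a tame word on the connected poset $Y\cup\{-2,-1,0\}$. The new chain is not monotone, so this contradicts (T2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Put $A=A(a)$. Each component of $A$ contains $a$ or $a+1$, so (R2) gives (B1).

Consider the shortest factor of $w$ containing $A$. Its other letters are incomparable with $A$. They form a set $L$ of smaller letters and a set $R$ of larger letters, and $L$ is incomparable with $R$ by (R1). We can therefore gather $L$, $A$ and $R$ into three factors, in an order that keeps the recoil set. By Corollary~\ref{cor:rec} we may assume that
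\[
w=u_0\,x\,v_0,\qquad w'=u_0\,x'\,v_0,\qquad x,x'\in\Sigma(A).
\]
Choose $f$ with $f_{w,w'}\ne0$.

\emph{Case 1: no letter of $A$ is comparable with both $a$ and $b$.} Put $Y=A\cap[1,a]$ and $Z=A\cap[b,n]$. By regularity, a letter of $Y$ comparable with $b$ would be comparable with $a$, and similarly for $Z$. So the hypothesis of Lemma~\ref{lem:sides} holds for $A$. Let $y\in Y$ and $z\in Z$. Regularity also gives
\begin{equation}\label{eq:cross}
y\prec z\ \Longrightarrow\ y\prec a,\ b\prec z;\qquad\quad z\prec y\ \Longrightarrow\ a\prec y,\ z\prec b.
\end{equation}
Hence the components of $a$ in $Y$ and of $b$ in $Z$ together form an autonomous set. By minimality $Y$ and $Z$ are connected, and by Lemma~\ref{lem:sides} $x$ is tame on both.

By \eqref{eq:cross}, a rising relation $y\prec z$ makes $x$ increasing on the letters from $y$ to $z$. A falling relation $z\prec y$ makes $x'$ decreasing on them. Both kinds cannot occur, since they order $a$ and its predecessor in $A$ in opposite ways. So $x$ or $x'$ is tame on $A$.

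Suppose that a letter $c$ violates (B2). It lies in $u_0$, and it is a neighbour of every minimal letter of $A$. Apply Lemma~\ref{lem:threshold} to the restriction of $f$ to $M_A$, with the threshold at $c$. Together with Lemma~\ref{lem:wordmap} this contradicts Lemma~\ref{lem:first}. Reversal gives (B3).

\emph{Case 2: all relations of $A$ are of one kind.} By complementation assume that they are falling. Then $M_A$ is the right ideal generated by $\pi_\tau$, where $\tau$ is the least word of $\Sigma(A)$. The inversions of $\tau$ are exactly the relations of $A$.

Take a word map $\phi$ with $\phi(w)=w'$. Its restriction to the words with prefix $u_0$ and suffix $v_0$ is an endomorphism $\psi$ of $M_A$ with $\psi(x)=x'$. The word $\psi(\tau)$ lies in the left ideal generated by $\pi_\tau$, by the Frobenius property. So $\psi$ is left multiplication by some $\pi_m$. Let $J$ index the generators occurring in $m$. Since $\psi$ fixes $x'$ but not $x$, we have $a\in J\subseteq\Rec(x')$.

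We claim that $J$ indexes all the generators. The set $J$ joins the letters of $A$ into intervals; let $B$ be the one containing $a$ and $b$. A high power of $\pi_m$ is $\pi_{w_0(J)}$, which sorts each interval decreasingly. It takes $\tau$ to a word $\tau^+\in\Sigma(A)$. This word has all the inversions of $\tau$, and the same number of inversions between any two distinct intervals. So $\tau$ and $\tau^+$ have the same inversions between distinct intervals.

It follows that the letters of $B$ comparable with a given $z\in A\setminus B$ are numerically closer to $z$ than the other letters of $B$. By regularity, each of the former is comparable with each of the latter. The component of $a$ in the incomparability graph of $B$ is therefore autonomous. It contains $b$, so it equals $A$. This proves the claim. In particular $x'$ is the decreasing word, which is tame.

Finally suppose that $c$ violates (B2), and let $p$ be the largest minimal letter of $A$ smaller than $c$. As $m$ involves every generator, $\psi$ sends a word beginning with $p$ to a word beginning with a larger letter. That letter is minimal in $A$, so it exceeds $c$. This contradicts Lemma~\ref{lem:first}. Reversal combined with complementation keeps the relations falling, and gives (B3).
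\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\equiv$ for the equivalence relation in the statement. By Proposition~\ref{prop:op}, $\sim$ implies $\equiv$.

Let $w\in\Sigma(P)$ and let $a$ be a free edge. We claim that some word of $\Sigma(P)$ with the recoil set of $w$ has $a$ and $a+1$ adjacent. By symmetry assume $a\notin\Rec(w)$. In the weak order, $c\in\Rec(w)$ means $s_c\le w$. So $\Rec$ takes meets to intersections, and dually joins to unions. Hence $w\vee s_a\le\rho$ has recoil set $\Rec(w)\cup\{a\}$, and a saturated chain from $w$ to it contains the required word.

Now let $w\equiv y$. We prove $w\sim y$ by induction on the number of places where their recoil sets differ. If there are none, use Corollary~\ref{cor:rec}. Otherwise let $a$ be such a place; it is a free edge. By the claim we may assume that $a$ and $a+1$ are adjacent in both words. Let $w^*$ and $y^*$ be the results of interchanging them. If $w\sim w^*$ or $y\sim y^*$, induction applies.

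If not, Proposition~\ref{prop:edge} shows that $A(a)$ is a block. Since $w\equiv y$ and these words order $a$ and $a+1$ differently, neither is tame on $A(a)$. So $w^*$ and $y^*$ are both tame on it, with different recoil sets. By (T1), $A(a)$ is disconnected. But then $w$ and $w^*$ agree on each component, and $w$ is tame, a contradiction.

If no block $A(a)$ has a tame word, there is only one class. If $w$ is tame on a block $A(a)$, then $w$ is inequivalent to every word ordering $a$ and $a+1$ the other way. This proves the last assertion.
\end{proof}

\section{Descent rules on standard immaculate tableaux}\label{sec:imm}

Let $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ be a composition of $n$, and write $(i,j)$ for the $j$th cell of the $i$th row from the bottom. Order the cells by $(i,j)\prec(i,j+1)$ and $(i,1)\prec(i+1,1)$. This poset is a rooted tree, hence series-parallel. Its linear extensions are the standard immaculate tableaux of shape $\alpha$.

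Label the cells bijectively by $[n]$, obtaining a poset $P$. Call $k$ a descent of a tableau if the cell containing $k+1$ has a larger label than the cell containing $k$. The action attached to this descent rule in \cite[Section 9]{NSVVW} is that of $M_P$. For each $i<\ell$ with $\alpha_i\ge2$, let $Q_i$ be the set of cells $c$ with $(i,1)\prec c$.

\begin{theorem}\label{thm:imm}
For any regular labelling of the cells of $\alpha$, the module $M_P$ is decomposable if and only if there is an $i<\ell$ with $\alpha_i\ge2$ such that
\begin{enumerate}
\item the label of $(i,1)$ is not between those of $(i,2)$ and $(i+1,1)$, and
\item the labels are monotone along every chain of $Q_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions depend only on which covers are rising, so we may assume that $P$ is tight. The set $Q_i$ is autonomous and has two components, with least elements $(i,2)$ and $(i+1,1)$. Any two incomparable cells lie in the two components of some $Q_i$, and $Q_i$ is then the smallest autonomous set containing them. Condition (B1) holds by (R2), applied to $Q_i\cup\{(i,1)\}$, and (B3) is vacuous. So $Q_i$ is a block exactly when (1) holds.

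If $Q_i$ has a tame word, (2) holds by (T2). Conversely assume (2). In each component list the least element, then the smaller labels decreasingly, then the larger labels increasingly. This word is tame on the component. The two concatenations of these words are tame on $Q_i$ and have different recoil sets. The result now follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:op}.
\end{proof}

The four actions of \cite{NSVVW} come from the labellings in Table~\ref{tab:four}. For $\mathcal V_\alpha$ and $\mathcal W_\alpha$ condition (1) always fails. This recovers the indecomposability theorems of \cite{NSVVW} and \cite{BBSSZ}.

For $\mathcal A_\alpha$ the labelling is tight, all relations are falling, and each $Q_i$ is the block $A(a_i)$ of one free edge $a_i$. A word is tame on $Q_i$ exactly when every $a_j$ with $j>i$ is a recoil. So the class of a word records the largest $i$, if any, for which $a_i$ is not a recoil. Complementation gives the same count for $\bar{\mathcal A}_\alpha$.

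\begin{table}[htbp]
\caption{The four actions on standard immaculate tableaux}\label{tab:four}
\begin{tabular}{|c|c|c|c|}
\hline
Module & Rows labelled from & Within a row & Number of summands\\ \hline
$\mathcal V_\alpha$ & the top & left to right & $1$\\
$\mathcal W_\alpha$ & the bottom & right to left & $1$\\
$\mathcal A_\alpha$ & the top & right to left & $1+\#\{i<\ell:\alpha_i\ge2\}$\\
$\bar{\mathcal A}_\alpha$ & the bottom & left to right & $1+\#\{i<\ell:\alpha_i\ge2\}$\\ \hline
\end{tabular}
\end{table}

\section{A new splitting}\label{sec:new}

At an exceptional edge a module can split although there is no tame word. The next theorem allows arbitrary relations across the edge, and does not need regularity.

\begin{theorem}\label{thm:split}
Let $P$ be any poset on $[n]$ with $a\parallel a+1$. Suppose that every cover either joins two consecutive letters, or joins a letter of $[1,a]$ to a letter of $[a+1,n]$. Then $M_P\cong M_{P'}\oplus M_{P''}$, where $P'$ and $P''$ are obtained by imposing $a\prec a+1$ and $a+1\prec a$ respectively.
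\end{theorem}

\begin{example}\label{ex:counter}
For $n\ge5$ let $P$ have covers
\[
1\prec2,\qquad 1\prec n-1,\qquad n\prec n-1\prec\cdots\prec3.
\]
It is regular and tight. Its only free edge is $2$, and $A(2)=P$. There is no tame word, since the chain $1\prec n-1\prec n-2$ is not monotone. Nevertheless $M_P$ is decomposable by Theorem~\ref{thm:split}. For $n=5$ the interval is $[12543,51432]$, and $12543\mapsto15432-51432$ defines an idempotent of rank two. So the hypothesis on exceptional edges cannot be dropped from Theorem~\ref{thm:main}.
\end{example}

For $r<s$ let $N_{r,s}\subseteq H$ be the submodule spanned by the words in which $s$ precedes $r$.

\begin{lemma}\label{lem:g}
For each $a\in[n-1]$ there is an endomorphism $g$ of the right regular module $H$ such that
\begin{enumerate}
\item $g_{w,w}=0$ if $a\in\Rec(w)$, and $g_{w,w}=-1$ otherwise;
\item $g$ preserves $N_{r,s}$ whenever $s=r+1$ or $r\le a<s$.
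\end{enumerate}
\end{lemma}

\begin{proof}
Call the letters in $[1,a]$ small and the others large.

\emph{Step 1: a deformation.} Consider the Hecke algebra over $\mathbf K(q,z)$ with $(T_i-1)(T_i+q)=0$. Let $x$ have letters $r<s$ in positions $i,i+1$, and put $x'=xs_i$. Set
\[
\xi=\begin{cases}zq^{s-r-1},& r\le a<s,\\ q^{s-r},&\text{otherwise,}\end{cases}\qquad \beta=\frac{1-q}{1-\xi},\qquad \lambda=q-\xi\beta^2.
\]
The formulas
\[
xT_i=x'-\xi\beta\,x,\qquad x'T_i=\lambda x+\beta x'
\]
define a module $V$. It is the regular representation in the Yang--Baxter basis of Lascoux, Leclerc and Thibon \cite{LLT}, with spectral parameters $q,\ldots,q^a,zq^a,\ldots,zq^{n-1}$. The inverses act by
\begin{equation}\label{eq:inv}
xT_i^{-1}=q^{-1}(x'-\beta x),\qquad x'T_i^{-1}=q^{-1}(\lambda x+\xi\beta\,x').
\end{equation}
Expand the matrices as $T_i=T_i^0+zT_i^1+\cdots$. Both $T_i^0$ and $T_i^1$ are regular at $q=0$, where $T_i^0$ becomes $\pi_i$. Let $V^0$ be the module given by the $T_i^0$.

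For a word $w$, let $\hat w$ consist of its large subword followed by its small subword. Then $\hat w=wT^0_d$, where $d$ is the permutation that moves the large letters to the front. The words $\hat w$ span the same module for the parabolic subalgebra in $V^0$ as in $V$. They generate $V^0$, so by dimension $V^0$ is induced from their span. Hence
\[
\Psi(w)=\hat w\,T_d^{-1}
\]
is a homomorphism $V^0\to V$. Write $\Psi=1+zG+\cdots$. Then
\[
G(wT_i^0)=G(w)T_i^0+wT_i^1.
\]
We will show that $qG$ is regular at $q=0$. Its value $g$ at $q=0$ then commutes with every $\pi_i$.

\emph{Step 2: a formula for $qG$.} The product $T_d^{-1}$ has one factor for each pair $i<j$ with $w_i$ small and $w_j$ large. For $r\le a<s$, \eqref{eq:inv} gives
\[
x'T_k^{-1}=x+z(1-q)q^{s-r-2}\bigl(x'-(1-q)x\bigr)+O(z^2).
\]
Therefore
\begin{equation}\label{eq:G}
qG(w)=(1-q)\sum_{(i,j)} q^{\,w_j-w_i-1}\bigl(X_{ij}-(1-q)w\bigr).
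\end{equation}
The sum is over those pairs, and $X_{ij}$ is $\hat wT_d^{-1}$ computed at $z=0$ with the factor for $(i,j)$ omitted.

Draw the factors as crossings in a wiring diagram. Wire $k$ ends in position $k$, and initially carries $w_k$. After the omitted crossing, wire $i$ carries the large letter $w_j$ and wire $j$ carries the small letter $w_i$. Wire $i$ then moves left across the wires $k$ with $i<k<j$ and $w_k$ large. At each crossing it either keeps its letter or trades it for $w_k$, with the coefficients in \eqref{eq:inv}. Likewise wire $j$ moves right across the wires $k$ with $i<k<j$ and $w_k$ small. At every other crossing both wires keep their letters, with coefficient $1$.

\emph{Step 3: regularity.} Suppose that wire $i$ carries $t$ when it meets $w_k$. If $w_k<t$, both coefficients have order at least $-1$ in $q$. If $w_k>t$, keeping $t$ has order at least $0$, and trading has order $(w_k-t)-1$.

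Let $m$ be the largest letter that wire $i$ carries in a given term. The increases $w_k-t$ add up to at least $m-w_j$. A loss of $1$ occurs only for large letters $w_k\le m$ other than $w_j$, and there are at most $m-a-1$ of these. So wire $i$ contributes order at least $a+1-w_j$. In the same way wire $j$ contributes order at least $w_i-a$. Thus $q^{w_j-w_i-1}X_{ij}$ is regular at $q=0$, as required.

\emph{Step 4: the two properties.} The word $w$ does not occur in $X_{ij}$, whose words have a large letter in position $i$. So (1) follows from \eqref{eq:G}. In each word of $X_{ij}$, every large letter lies weakly to the left of its position in $w$, and every small letter weakly to the right. This proves (2) for $r\le a<s$.

If $s=r+1$ and $r\ne a$, then $\xi=q$ and $\lambda=0$. So the words in which $r+1$ precedes $r$ span a submodule of $V$. It contains $\hat w$ whenever it contains $w$. It is therefore preserved by $\Psi$, and hence $N_{r,r+1}$ is preserved by $g$.
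\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Write $M_P=E/(E\cap N)$. Here $E$ is an intersection, and $N$ a sum, of submodules $N_{r,s}$ as in Lemma~\ref{lem:g}(2). So $g$ acts on $M_P$. It preserves the submodule $M_{P''}$, which is the image of $E\cap N_{a,a+1}$. As a left multiplication, $g$ is triangular with respect to length. By Lemma~\ref{lem:g}(1) it is nilpotent on $M_{P''}$ and invertible on $M_P/M_{P''}\cong M_{P'}$. Fitting's lemma gives the decomposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. Bardwell and D. Searles, \emph{Weak Bruhat interval modules of finite-type 0-Hecke algebras and projective covers}, arXiv:2311.10068.

\bibitem{BBSSZ} C. Berg, N. Bergeron, F. Saliola, L. Serrano and M. Zabrocki, \emph{Indecomposable modules for the dual immaculate basis of quasi-symmetric functions}, Proc. Amer. Math. Soc. 143 (2015), 991--1000.

\bibitem{BW} A. Bj\"orner and M. Wachs, \emph{Permutation statistics and linear extensions of posets}, J. Combin. Theory Ser. A 58 (1991), 85--114.

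\bibitem{DHT} G. Duchamp, F. Hivert and J.-Y. Thibon, \emph{Noncommutative symmetric functions VI: free quasi-symmetric functions and related algebras}, Internat. J. Algebra Comput. 12 (2002), 671--717.

\bibitem{Fa} M. Fayers, \emph{0-Hecke algebras of finite Coxeter groups}, J. Pure Appl. Algebra 199 (2005), 27--41.

\bibitem{JKLO} W.-S. Jung, Y.-H. Kim, S.-Y. Lee and Y.-T. Oh, \emph{Weak Bruhat interval modules of the 0-Hecke algebra}, arXiv:2105.14169.

\bibitem{KLO} Y.-H. Kim, S.-Y. Lee and Y.-T. Oh, \emph{Regular Schur labeled skew shape posets and their 0-Hecke modules}, arXiv:2310.20571.

\bibitem{Ko} S. K\"onig, \emph{The decomposition of 0-Hecke modules associated to quasisymmetric Schur functions}, Algebr. Comb. 2 (2019), 735--751.

\bibitem{LOP} N. Lafreni\`ere, R. Orellana, A. Pun, S. Sundaram, S. van Willigenburg and T. Whitehead McGinley, \emph{The skew immaculate Hecke poset and 0-Hecke modules}, arXiv:2409.00709.

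\bibitem{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Flag varieties and the Yang--Baxter equation}, Lett. Math. Phys. 40 (1997), 75--90.

\bibitem{NSVVW} E. Niese, S. Sundaram, S. van Willigenburg, J. Vega and S. Wang, \emph{0-Hecke modules for row-strict dual immaculate functions}, arXiv:2202.00708.

\bibitem{No} P. N. Norton, \emph{0-Hecke algebras}, J. Austral. Math. Soc. Ser. A 27 (1979), 337--357.

\end{thebibliography}
\end{document}
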